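\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cl}{\operatorname{Cl}}

\title[Splitting MM modules for reflexive polygons]{Mutations of splitting maximal modifying modules for reflexive polygons: a proof without dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

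\begin{document}

\begin{abstract}
A reflexive polygon defines a three dimensional complete local Gorenstein toric singularity. Nakajima proved that its splitting maximal modifying modules are connected by mutations which never leave the class of splitting modules. His proof starts from the classification of consistent dimer models and computes the exchange graph polygon by polygon. We give a short proof which takes place in the divisor class group and uses no dimer models. It consists of one argument for all quadrilaterals, one for the three pentagons and one for the hexagon. It also proves the corresponding statement for generators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Van den Bergh's non-commutative crepant resolutions (= NCCRs) are endomorphism rings of reflexive modules which play the role of crepant resolutions \cite{VdB}. A singularity may have many of them. Iyama and Wemyss placed the modules giving NCCRs in the class of maximal modifying (= MM) modules, and defined an operation called mutation which exchanges one summand of such a module \cite{IW}. Since crepant resolutions of a threefold are connected by flops, one would like to know whether MM modules are connected by mutations.

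\subsection{The case of toric singularities}
Over a three dimensional Gorenstein toric singularity, the NCCRs coming from consistent dimer models are given by \emph{splitting} MM modules, that is, by MM modules whose indecomposable summands have rank one (see \cite{Bro,Boc}). Mutation can create summands of higher rank, so it is a separate question whether one can pass between splitting MM modules through splitting ones alone. For reflexive polygons, Bocklandt showed that the dimer models are connected by mutations \cite{Boc}, and Nakajima proved the following finer statement about modules \cite[Theorems 1.2 and 5.1]{Nak}.

\begin{theorem}\label{main}
Let $R$ be the three dimensional complete local Gorenstein toric singularity defined by a reflexive polygon.
\begin{enumerate}[\rm(1)]
\item Any two basic splitting MM generators over $R$ are joined by a sequence of mutations in which every module is a splitting MM generator.
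\item Any two basic splitting MM $R$-modules are joined by a sequence of mutations in which every module is a splitting MM module.
\end{enumerate}
\end{theorem}

The proof in \cite{Nak} takes the classification of consistent dimer models as its input, tabulates the modules arising from each model, and draws the exchange graphs. The purpose of this paper is to prove Theorem~\ref{main} without dimer models or lists of modules. We quote three standard results: the relation between MM modules and tilting modules, the description of divisorial ideals of a toric ring and their depth, and the list of reflexive polygons.

Splitting MM modules correspond to the largest subsets of $\Cl(R)$ all of whose differences are Cohen--Macaulay classes, and replacing one element of such a set is a mutation. For a quadrilateral, a partial order on $\Cl(R)$ tells us which element to replace. The main new tool is Lemma~\ref{corner}, which says that adding a unimodular corner to a polygon adds only a box condition to the Cohen--Macaulay criterion. It reduces the three reflexive pentagons to quadrilaterals, and it turns the hexagon into an easy question about distances in the triangular lattice.

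Several ingredients come from earlier work. The translation into subsets of $\Cl(R)$ and the idea of deleting a vertex are due to Bocklandt \cite{Boc}, who showed that the Cohen--Macaulay lifts of a class form an interval. Lemma~\ref{corner} computes this interval at a unimodular corner. The word ``clique'' and the count by residue classes are from \v{S}penko, Van den Bergh and Bell \cite{SVdB}. Lemma~\ref{quad} is essentially the three dimensional case of Tomonaga's results for class groups of rank one \cite{Tom}; we prove it again because we need control of the intermediate steps. The passage from a quadrilateral to a pentagon is a counterpart of the augmentation of exceptional sequences of Hille and Perling \cite{HP}. The deduction of (2) from (1) follows the idea of \cite[Section 6]{Nak}.

Two related lines of work are not used here. For cones over smooth del Pezzo surfaces, all NCCRs are connected by mutations when summands of higher rank are allowed \cite{NVdB}. For arbitrary polygons, the moves between minimal bipartite graphs on the torus, and the group formed by their loops, are studied in \cite{GK,GI}.

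Section~\ref{sec_pre} recalls the algebraic background, and Section~\ref{sec_clique} translates the problem and proves Lemma~\ref{corner}. We prove Theorem~\ref{main}(1) in Section~\ref{sec_gen} and Theorem~\ref{main}(2) in Section~\ref{sec_mod}.

\subsection*{Conventions and Notations}
Modules are finitely generated, $K$ is a field, and $\add M$ is the category of direct summands of finite direct sums of copies of $M$. Areas are normalized so that the smallest lattice triangles have area one. The unit vectors of $\ZZ^n$ are $e_1,\dots,e_n$. Inequalities between vectors are read coordinatewise, and $[x,y]=\{w\mid x\le w\le y\}$. We name the reflexive polygons as in \cite{Nak}.

\section{Preliminaries}\label{sec_pre}

\subsection{Maximal modifying modules}
Let $R$ be a three dimensional complete local normal Gorenstein domain. A reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is a maximal Cohen--Macaulay (= MCM) $R$-module. It is \emph{MM} if, in addition, every reflexive $X$ such that $M\oplus X$ is modifying lies in $\add M$. We call $M$ a \emph{generator} if $R\in\add M$. The Krull--Schmidt theorem holds over $R$, and $M$ is \emph{basic} if its indecomposable summands are pairwise non-isomorphic.

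\begin{theorem}[{\cite[Lemma 2.5, Theorem 4.17, Corollary 4.18]{IW}}]\label{IWthm}
Let $M$ be an MM module, $\Lambda=\End_R(M)$ and $F=\Hom_R(M,-)$. Then $F$ is fully faithful on reflexive modules, and it sends MM modules to tilting $\Lambda$-modules of projective dimension at most one. Moreover, every modifying module is a direct summand of an MM module.
\end{theorem}

\subsection{Mutations of MM modules and tilting modules}
Let $M=U\oplus X$ be a basic MM module with $X$ indecomposable. Take a minimal right $(\add U)$-approximation $\varphi\colon U_0\to X$, that is, a right minimal map from some $U_0\in\add U$ through which every map $U\to X$ factors. The \emph{mutation} of $M$ at $X$ is $U\oplus\Ker\varphi$. The next lemma is standard tilting theory (cf.\ \cite[Section 5]{IR}).

\begin{lemma}\label{tilting}
Let $M$ be a basic MM module with $r$ indecomposable summands.
\begin{enumerate}[\rm(1)]
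\item A basic modifying module has at most $r$ indecomposable summands, with equality if and only if it is MM.
\item Suppose that $M=U\oplus X$ and that $M'=U\oplus X'$ is a basic MM module, where $X\not\cong X'$ are indecomposable. Then $M$ is the mutation of $M'$ at $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N$ is a basic MM module, then $FN$ is a basic tilting $\Lambda$-module, so it has as many indecomposable summands as $\Lambda$, namely $r$. Now use the last assertion of Theorem~\ref{IWthm}.

(2) The indecomposable module $Y=FX'$ is not projective, and it has a minimal projective resolution $0\to P_1\xrightarrow{f}P_0\to Y\to0$. Since $\Ext^1_\Lambda(Y,FU\oplus Y)=0$, every map from $P_1$ to $FU$ or to $Y$ factors through $f$, and hence lands in the radical. Therefore $P_1$ has no summand in common with $FU$ or with $P_0$. Thus $P_1=(FX)^a$ with $a\ge1$, and $P_0=FU_0$ with $U_0\in\add U$.

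The map $f$ is a left $(\add FU)$-approximation. So it has as a direct summand $a$ copies of the minimal such approximation of $FX$. Each copy has nonzero cokernel, being injective with image in the radical. As $Y$ is indecomposable, $a=1$. By full faithfulness, the projective cover $P_0\to Y$ comes from a minimal right $(\add U)$-approximation $U_0\to X'$ with kernel $X$.
\end{proof}

\subsection{Preliminaries of toric singularities}
Let $\Delta$ be a lattice polygon with vertices $v_1,\dots,v_n$ in cyclic order. Let $\sfM\cong\ZZ^3$ be the group of affine functions $\ell\colon\ZZ^2\to\ZZ$. We regard $\sfM$ as a subgroup of $\ZZ^n$ by putting $\ell_i=\ell(v_i)$, and we set
\[
G=\ZZ^n/\sfM.
\]
The toric singularity $R$ defined by $\Delta$ is the completion of the monoid algebra $K[\{\ell\in\sfM\mid\ell\ge0\}]$ at its monomial maximal ideal. For $u\in\ZZ^n$, let $T(u)$ be the completion of the module spanned by the monomials $\ell\in\sfM$ with $\ell\ge u$. Then $u\mapsto T(u)$ induces an isomorphism $G\cong\Cl(R)$; see \cite[Corollary 4.56]{BG}, and \cite[Main Theorem B]{Ish} for the complete case. We therefore write $T(g)$ for $g\in G$, and we have $\Hom_R(T(g),T(g'))\cong T(g'-g)$.

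\begin{definition}
A vector $u\in\ZZ^n$ is \emph{alternating} if there are distinct indices $a,b,c,d$, in this cyclic order, such that $\min(u_a,u_c)>\max(u_b,u_d)$. A class in $G$ is \emph{CM} if none of its representatives is alternating.
\end{definition}

Note that $g$ is CM if and only if $-g$ is.

\begin{lemma}[see \cite{Boc}]\label{CM}
The module $T(g)$ is MCM if and only if $g$ is CM.
\end{lemma}

\begin{proof}
Let $u$ represent $g$. Depth may be computed before completion. By \cite[Theorem 6.2.5]{BH}, the $i$-th local cohomology of $T(u)$ in degree $\ell\in\sfM$ is the reduced homology $\widetilde H_{2-i}(Z;K)$, where $Z$ is the union of the faces of $\Delta$ all of whose vertices $v_j$ satisfy $\ell_j\ge u_j$. Now $Z$ is empty, or $\Delta$, or a disjoint union of points and arcs. So $T(u)$ fails to be MCM exactly when some set $\{j\mid u_j-\ell_j\le0\}$ is not a cyclic interval. Since $\sfM$ contains the constants, this means that some $u-\ell$ is alternating.
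\end{proof}

\section{Splitting MM modules arising from cliques}\label{sec_clique}

\subsection{Cliques and mutations}

\begin{definition}
A \emph{clique} is a subset $S\subset G$ such that $x-y$ is CM for all $x,y\in S$. A \emph{largest clique} is a clique of the greatest possible cardinality. Two largest cliques are \emph{adjacent} if one is obtained from the other by replacing a single element. A \emph{path} is a sequence of largest cliques in which consecutive members are adjacent. It \emph{keeps} an element $z$ if all its members contain $z$.
\end{definition}

\begin{proposition}\label{dictionary}
Suppose that $R$ has a splitting MM module. Then $S\mapsto M_S=\bigoplus_{g\in S}T(g)$ is a bijection from the largest cliques to the isomorphism classes of basic splitting MM modules. The module $M_S$ is a generator if and only if $0\in S$. If $S$ and $S'$ are adjacent, then $M_{S'}$ is a mutation of $M_S$.
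\end{proposition}

\begin{proof}
By Lemma~\ref{CM}, the basic splitting modifying modules are the $M_S$ with $S$ a finite clique. One of them is MM, so Lemma~\ref{tilting}(1) shows that $M_S$ is MM exactly when $S$ is largest. The other assertions follow from the Krull--Schmidt theorem and Lemma~\ref{tilting}(2).
\end{proof}

If $R$ had no splitting MM module, there would be nothing to prove. So we do not need the known existence of such modules, and from now on we work only with cliques.

\subsection{Removing a unimodular corner}\label{subsec_corner}
Suppose that $n\ge4$. We call $v_k$ a \emph{unimodular corner} if the triangle $v_{k-1}v_kv_{k+1}$ has area one. In this case functions in $\sfM$ take arbitrary integer values at these three vertices, so each class has a unique representative $w$ with $w_{k-1}=w_k=w_{k+1}=0$. This identifies $G$ with $\ZZ^J$, where $J$ is the set of the remaining $n-3$ indices.

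Let $\eta\in\sfM$ take the values $0,-1,0$ at $v_{k-1},v_k,v_{k+1}$, and put
\[
h=(\eta_j)_{j\in J}\in\ZZ^J.
\]
All entries of $h$ are positive, by convexity. Let $\overline\Delta$ be the convex hull of the vertices other than $v_k$, and let $\overline G$ be its group of classes. Forgetting the $k$-th coordinate gives a surjection $G\to\overline G$, $w\mapsto\overline w$. Its kernel is generated by the class of $e_k$, which is $h$.

\begin{lemma}\label{corner}
A class $w\in G=\ZZ^J$ is CM if and only if $\overline w$ is CM and $-h\le w\le h$.
\end{lemma}

\begin{proof}
An alternating representative of $\overline w$ extends to one of $w$. If $w_j>h_j$ for some $j\in J$, then $w-\eta$ has entries $0,1,0$ at $k-1,k,k+1$ and a positive entry at $j$, so it is alternating. If $w_j<-h_j$, apply this to $-w$. Hence the conditions are necessary.

Conversely, assume the conditions, and suppose that $u=w+\ell$ is alternating for some $\ell\in\sfM$. Since $\overline w$ is CM, every quadruple of indices on which $u$ alternates contains $k$. After changing signs if necessary and adding a constant to $\ell$, we have indices $k,b,j,d$ in cyclic order with $u_k,u_j\ge1$ and $u_b,u_d\le0$. In particular $j\in J$. If $u_{k-1}$ or $u_{k+1}$ were positive, its index could replace $k$ in this quadruple. Thus $\ell_{k-1},\ell_{k+1}\le0$ and $\ell_k\ge1$.

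Let $\phi,\psi\in\sfM$ take the values $1,0,0$ and $0,0,1$ at $v_{k-1},v_k,v_{k+1}$. Each vanishes along an edge of $\Delta$, so both are non-negative on $\Delta$. From $\ell=\ell_{k-1}\phi+\ell_{k+1}\psi-\ell_k\eta$ we get $\ell_j\le-h_j$. Then $u_j=w_j+\ell_j\le0$, a contradiction.
\end{proof}

\section{Mutations of splitting MM generators associated with reflexive polygons}\label{sec_gen}

Up to unimodular transformations there are sixteen reflexive polygons \cite[Theorem 8.3.7]{CLS}. Twelve of them are triangles or quadrilaterals. The others are the three pentagons and the hexagon whose vertices are given below. By Proposition~\ref{dictionary}, Theorem~\ref{main}(1) is the case $z=0$ of the following.

\begin{theorem}\label{keep}
Let $\Delta$ be a reflexive polygon and $z\in G$. Any two largest cliques containing $z$ are joined by a path which keeps $z$.
\end{theorem}

\subsection{Triangles and quadrilaterals}
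This subsection does not use reflexivity. If $n=3$, then $G$ is finite and no vector is alternating, so $G$ itself is the only largest clique.

Let $n=4$. Let $A_i$ be the area of the triangle on the three vertices other than $v_i$, so that $A=A_1+A_3=A_2+A_4$ is the area of $\Delta$. The affine relation among the vertices is $A_1v_1+A_3v_3=A_2v_2+A_4v_4$. Hence
\[
\delta(u)=-A_1u_1+A_2u_2-A_3u_3+A_4u_4
\]
defines a homomorphism $\delta\colon G\to\ZZ$ with finite kernel. Write $x\preceq y$ if $y-x$ lies in the monoid generated by the classes of $-e_1,e_2,-e_3,e_4$. Then $x\prec y$ implies $\delta(x)<\delta(y)$. Let $p$ be the class of $e_2+e_4$, so that $\delta(p)=A$. A vector $u$ is alternating if and only if $u$ or $-u$, after adding a constant, has second and fourth entries $\ge1$ and first and third entries $\le0$. Therefore
\begin{equation}\label{quadCM}
g\text{ is not CM}\iff g\succeq p\ \text{ or }\ -g\succeq p.
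\end{equation}
A \emph{slab} is a set of the form $\{g\in G\mid c\le\delta(g)<c+A\}$ with $c\in\ZZ$.

\begin{lemma}[cf.\ \cite{SVdB,Tom}]\label{quad}
Every slab is a largest clique. Any two largest cliques $S,S'$ are joined by a path which keeps every element of $S\cap S'$, and on whose members $\delta$ stays between its minimum and its maximum on $S\cup S'$.
\end{lemma}

\begin{proof}
By \eqref{quadCM}, a clique meets each of the finitely many cosets of $\ZZ p$ at most once, and a slab is a clique meeting each of them exactly once. So slabs are largest, and every largest clique meets each coset exactly once.

For $x\in S$, let $x'=x+k_xp$ be the element of $S'$ in the same coset. We use induction on $\sum_{x\in S}|k_x|$. If $S\ne S'$, we may assume, after interchanging $S$ and $S'$, that $k_x>0$ for some $x$. Choose such an $x$ with $\delta(x)$ as small as possible, and let $S''$ be obtained from $S$ by replacing $x$ with $x+p$.

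We claim that $S''$ is a clique. Let $y\in S\setminus\{x\}$. We cannot have $y-(x+p)\succeq p$, because $S$ is a clique. If $(x+p)-y\succeq p$, then $y\prec x$, so $k_y\le0$ by the choice of $x$. This gives $y'+p\preceq x+p\preceq x'$, which is impossible because $S'$ is a clique. The claim follows.

Finally, $S''$ contains $S\cap S'$, and $\delta(x)<\delta(x+p)\le\delta(x')$. So we conclude by applying the induction hypothesis to $S''$ and $S'$.
\end{proof}

This proves Theorem~\ref{keep} for $n\le4$.

\subsection{Pentagons: types 5a, 6b and 7a}\label{subsec_pent}
All three pentagons have $v_1=(-1,1)$, $v_4=(1,0)$ and $v_5=(0,1)$, and $v_5$ is a unimodular corner. We use the notation of subsection~\ref{subsec_corner} with $k=5$. Thus $G=\ZZ^2$ with coordinates $(w_2,w_3)$, and $\eta(\xi_1,\xi_2)=1-\xi_1-2\xi_2$. The symbols $A_i$, $A$, $\delta$, $\preceq$ and the word slab refer to the quadrilateral $\overline\Delta$. The data are as follows.
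\[
\begin{array}{c|cc|c|c|c}
\text{type}&v_2&v_3&h=(h_2,h_3)&(A_1,A_2,A_3,A_4)&A\\ \hline
\text{5a}&(-1,0)&(0,-1)&(2,3)&(2,3,2,1)&4\\
\text{6b}&(-1,-1)&(0,-1)&(4,3)&(1,3,4,2)&5\\
\text{7a}&(-1,-1)&(1,-1)&(4,2)&(2,2,4,4)&6
\end{array}
\]
Writing $\delta(w)$ for $\delta(\overline w)$, we have in each case
\begin{equation}\label{ineq}
\delta(w)=h_3w_2-h_2w_3,\qquad \max(h_2,h_3)<A\le h_2+h_3.
\end{equation}

\begin{lemma}\label{box}
Let $w\in G$.
\begin{enumerate}[\rm(1)]
\item If $|\delta(w)|<A$, then $w\ge0$ or $w\le0$.
\item If $w\in[0,h]$ and $\overline w$ is CM, then $|\delta(w)|<A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $w_2w_3<0$, then $|\delta(w)|\ge h_2+h_3\ge A$.

(2) By the symmetry $w\mapsto h-w$, it suffices to exclude $\delta(w)\ge A$. In types 5a and 6b the vector $h$ is primitive, so $\delta$ is injective on $\overline G=\ZZ^2/\ZZ h$. Since some $A_i$ equals $1$, the order $\preceq$ is then the order by $\delta$, and \eqref{quadCM} applies. In type 7a, the only points of $[0,h]$ with $\delta\ge6$ are $(3,0)$ and $(4,0)$. Adding the function $\xi_1+\xi_2$ gives their images the alternating representatives $(0,1,0,1)$ and $(0,2,0,1)$.
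\end{proof}

Let $x\in G$. We say that a clique $C\subset\overline G$ is \emph{$x$-admissible} if $\overline x\in C$ and $|\delta(c)-\delta(x)|<A$ for all $c\in C$. For such a clique, put
\[
C_x=\{w\in[x,x+h]\mid\overline w\in C\}.
\]

\begin{lemma}\label{lift}
The largest cliques of $G$ are precisely the sets $C_x$, where $x\in G$ and $C$ is an $x$-admissible largest clique of $\overline G$. The map $C_x\to C$ is surjective, and it identifies only $x$ and $x+h$.
\end{lemma}

\begin{proof}
Let $C$ be $x$-admissible, and let $\overline w\in C$. By Lemma~\ref{box}(1), every $w+ih$ with $i\in\ZZ$ is comparable with $x$. If $i$ is least with $w+ih\ge x$, then $w+ih\in[x,x+h]$. Two distinct points of this box with the same image must be $x$ and $x+h$. This proves the last assertion, so $|C_x|=|C|+1$. The differences of elements of $C_x$ lie in $[-h,h]$, so $C_x$ is a clique by Lemma~\ref{corner}.

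Let $m$ be the cardinality of the largest cliques of $\overline G$. Taking for $C$ a slab containing $\overline x$, we obtain a clique of $G$ with $m+1$ elements. Conversely, let $S\subset G$ be a clique with more than $m$ elements. Its image $C$ is a clique, so two elements of $S$ differ by a nonzero multiple of $h$. By Lemma~\ref{corner}, they are $x$ and $x+h$ for some $x$, and comparing the other elements with these two gives $S\subset[x,x+h]$. By Lemma~\ref{box}(2), $C$ is $x$-admissible. Hence $S\subset C_x$, which forces $|C|=m$ and $S=C_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{keep} for the pentagons]
Let $C,C'$ be $x$-admissible largest cliques. Every member of the path between them given by Lemma~\ref{quad} is $x$-admissible. Lifting this path by Lemma~\ref{lift}, we obtain:
\begin{equation}\label{samex}
\text{$C_x$ and $C'_x$ are joined by a path which keeps all their common elements.}
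\end{equation}

Now let $C_x$ be a largest clique containing $z$. Since $|\delta(z)-\delta(x)|<A$, some slab $W$ contains both $\overline x$ and $\overline z$. By \eqref{samex}, we can pass from $C_x$ to $W_x$ keeping $z$. By Lemma~\ref{box}(1), the set $W_x$ is a chain
\[
x=y_0<y_1<\dots<y_m=x+h,
\]
say with $z=y_s$. For $0\le i\le m$ we have
\[
W_{y_i}=\{y_i,\dots,y_m,\ y_1+h,\dots,y_i+h\},
\]
because the right hand side consists of $m+1$ points of $[y_i,y_i+h]$ lying over $W$. Hence $W_{y_0},W_{y_1},\dots,W_{y_s}$ is a path which keeps $z$ and ends at $W_z$. Thus every largest clique containing $z$ is joined, keeping $z$, to one of the form $W_z$. Any two of these are joined, keeping $z$, by \eqref{samex} with $x=z$.
\end{proof}

\subsection{The hexagon: type 6a}\label{subsec_hex}
The vertices $v_1,\dots,v_6$ are $(1,0)$, $(0,1)$, $(-1,1)$, $(-1,0)$, $(0,-1)$, $(1,-1)$, and each is a unimodular corner. Let $\omega\in\mathbb{C}$ be a primitive cube root of unity, so that $\ZZ[\omega]$ is the triangular lattice with sides of length one. For $u\in\ZZ^6$, put
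\[
s_k=u_k+u_{k+3}\quad(k=1,2,3),\qquad a=s_1\omega+s_2\omega^2+s_3,\qquad t=\sum_{k=1}^6(-1)^ku_k.
\]
Both $a$ and $t$ vanish on $\sfM$.

\begin{lemma}\label{hexCM}
The map $(a,t)\colon G\to\ZZ[\omega]\times\ZZ$ is an isomorphism. A class is CM if and only if
\[
t=0\text{ and }|a|\le\sqrt3,\quad\text{or}\quad|t|=1\text{ and }|a|\le1,\quad\text{or}\quad|t|=2\text{ and }a=0.
\]
\end{lemma}

\begin{proof}
At the corner $v_1$ we have representatives $(0,0,w_3,w_4,w_5,0)$ and $h=(2,3,2)$. Knowing $a$ amounts to knowing the differences of the $s_k$, and the inverse of $(a,t)$ is given by
\[
w_3=s_1-s_2-t,\qquad w_4=2s_1-s_2-s_3-t,\qquad w_5=s_1-s_3-t.
\]
Rotating the hexagon by one step permutes the $s_k$ cyclically and changes the sign of $t$. So the conditions $-h\le w\le h$ at the six corners, taken together, read
\begin{equation}\label{hexineq}
|s_k-s_l|+|t|\le2,\qquad|3s_k-s_1-s_2-s_3|+|t|\le3\qquad(k\ne l).
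\end{equation}
By Lemma~\ref{corner}, they are necessary for a class to be CM. They are also sufficient. Indeed, apply Lemma~\ref{corner} to remove $v_2,v_4,v_6$ in turn. The inequalities required at each step are among \eqref{hexineq}, and what remains is a triangle, where every class is CM.

Up to permutation and addition of constants, the first inequality in \eqref{hexineq} allows $s=(0,0,0)$ with $|t|\le2$, $s=(1,0,0),(1,1,0)$ with $|t|\le1$, and $s=(2,1,0),(2,0,0),(2,2,0)$ with $t=0$. The second inequality excludes exactly the last two. The remaining $s$ give all points of $\ZZ[\omega]$ with $|a|=0$, $1$ and $\sqrt3$, respectively.
\end{proof}

We picture $G$ as a stack of triangular lattices, the \emph{layers}, indexed by $t$. A \emph{triangle} consists of three lattice points at mutual distance one. The \emph{rhombus} on an edge $ab$ of length one is the union of the two triangles containing it.

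\begin{lemma}\label{hexcliques}
The largest cliques are the following sets of six elements.
\begin{enumerate}[\rm(I)]
\item A \emph{prism}, that is, the same triangle in two consecutive layers.
\item An edge $ab$ in one layer, and the rhombus on $ab$ in an adjacent layer.
\item A point $a$ in three consecutive layers, together with three neighbours of $a$ in the middle layer, one from each opposite pair.
\end{enumerate}
\end{lemma}

\begin{proof}
These sets are cliques by Lemma~\ref{hexCM}. Let $S$ be a clique with $|S|\ge6$. It lies in at most three consecutive layers. If it meets two layers at distance two, then it meets both in the same single point $a$. In the middle layer it can contain only $a$ and pairwise non-opposite neighbours of $a$, so $S$ is of type (III).

Otherwise, $S$ consists of sets $P,Q$ in two consecutive layers, with $|P|\ge|Q|$. Distinct points of $P$ are distinct modulo $2\ZZ[\omega]$, so $|P|\le4$. Hence $|Q|\ge2$, and also $|P|\ge3$. Every point of $P$ is within distance one of every point of $Q$. Only two lattice points are within distance one of both ends of a segment of length $\sqrt3$, so the points of $Q$ are at mutual distance one. Thus either $Q$ is a triangle and $P\subset Q$, or $Q$ is an edge and $P$ lies in the rhombus on it. This gives types (I) and (II).
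\end{proof}

\begin{proof}[Proof of Theorem~\ref{keep} for the hexagon]
We use three moves.
\begin{enumerate}[(i)]
\item In type (III), the three neighbours of $a$ are either consecutive or at mutual angles $2\pi/3$. In the latter case, replacing any one of them by the opposite neighbour makes them consecutive.
\item If they are consecutive, with $b$ the central one, then the middle layer $t$ contains the rhombus on $ab$. For either sign, replacing $(a,t\pm1)$ by $(b,t\mp1)$ gives type (II).
\item In type (II), let the rhombus $\{a,b,c,c'\}$ lie in layer $t$ and the edge $ab$ in layer $t'$. Replacing $(c',t)$ by $(c,t')$, or $(c,t)$ by $(c',t')$, gives a prism.
\end{enumerate}
Each move offers at least two choices of the element to be removed. So every largest clique containing $z$ is joined to a prism by a path which keeps $z$.

The two choices in (iii) join the prisms over $abc$ and $abc'$ in the same layers, keeping their common elements. The two choices in (ii), each followed by (iii), join the prisms over $abc$ in the layers $\{t-1,t\}$ and $\{t,t+1\}$, again keeping their common elements. A prism containing $z$ is determined by one of the six triangles around a point and one of two pairs of layers. Hence all such prisms are joined by paths which keep $z$.
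\end{proof}

\begin{remark}
Up to translation there are $2$, $6$ and $8$ cliques of types (I), (II) and (III). So type 6a has $6\cdot16=96$ basic splitting MM generators, in agreement with the exchange graph drawn in \cite{Nak}.
\end{remark}

\section{Mutations of splitting MM modules}\label{sec_mod}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(2)}]
By Proposition~\ref{dictionary}, it suffices to show that the adjacency graph of the largest cliques is connected. For $n=3$ it has one vertex, and for $n=4$ we apply Lemma~\ref{quad}.

Let $n\ge5$. The group $G$ acts on the graph by translation. By Theorem~\ref{keep}, the largest cliques containing $0$ lie in one connected component $\Gamma$, and so those containing $g$ lie in $\Gamma+g$. It remains to show that the stabilizer $H$ of $\Gamma$ is all of $G$. If a largest clique $S$ contains $0$ and $g$, then it lies in both $\Gamma$ and $\Gamma+g$. Hence $S\subset H$, and it is enough to find one such $S$ which generates $G$.

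For a pentagon, take $S=W_0$, where $W$ is the slab $0\le\delta<A$. By \eqref{ineq}, it contains $(1,0)$, $h$ and $h-(0,1)$, which generate $\ZZ^2$. For the hexagon, take any prism containing $0$.
\end{proof}

\begin{remark}
The proof covers all lattice triangles and quadrilaterals, but it uses the particular shapes of the reflexive pentagons and hexagon. It does not address arbitrary lattice polygons, about which the last question of \cite{Nak} asks.
\end{remark}

\end{document}
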